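# A short proof of the Fall–Jarohs gradient estimates for the fractional Dirichlet problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ solve $(-\Delta)^su=g$ in $\Omega$ and vanish outside $\Omega$, and let $\delta$ be the distance to the boundary. Fall and Jarohs showed that Hölder continuity of $u/\delta^s$ implies a pointwise bound on $\nabla(u/\delta^s)$ and Hölder continuity of $\delta^{1-s}\nabla u$ up to the boundary. We prove their results by one elementary argument, valid for all $s\in(0,1)$: subtract the half-space solution and differentiate a mean value formula. No interior or boundary regularity theorem is used, and $(-\Delta)^s\delta^s$ is never estimated.

## 1. Introduction

Let $N\ge1$ and $s\in(0,1)$. Let $L=(-\Delta)^s$ be the operator with symbol $|\xi|^{2s}$, that is,
$$L\theta(x)=c_{N,s}\,\mathrm{p.v.}\int\frac{\theta(x)-\theta(y)}{|x-y|^{N+2s}}\,dy .$$
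Let $\Omega\subset\mathbb R^N$ be a bounded open set with $C^1$ boundary and interior unit normal $\nu$, and put $d=\operatorname{dist}(\cdot,\mathbb R^N\setminus\Omega)$.

As in [FJ], fix a Lipschitz function $\delta$ on $\mathbb R^N$ that is positive in $\Omega$ and equals $d$ outside a compact subset of $\Omega$. Thus $\delta$ and $d$ are comparable. If $\Omega$ is of class $C^{1,1}$, one takes $\delta\in C^{1,1}(\overline\Omega)$. Dependence of constants on $\Omega$ includes dependence on $\delta$.

We consider distributional solutions $u\in C(\mathbb R^N)$ of
$$Lu=g\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^N\setminus\Omega, \tag{1}$$
with $g$ bounded, and we write $\psi=u/\delta^s$.

### Known results

Ros-Oton and Serra [RS1, RS2, RS3] proved that $\psi\in C^\alpha(\overline\Omega)$ if $\alpha<s$ and $\Omega$ is of class $C^{1,\alpha}$. Higher regularity of $\psi$, for smoother domains and data, is due to Grubb [G] and to Abatangelo and Ros-Oton [AR]. For data too rough to give $\psi\in C^1(\overline\Omega)$, the gradient is described by the following theorem.

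**Theorem (Fall and Jarohs [FJ]).** *Let $u\in C^s(\mathbb R^N)$ solve (1). Assume that $\psi\in C^\alpha(\overline\Omega)$, where $\alpha\in(0,1)$ and $\alpha\neq s$. Consider the statements*

(a) $|\nabla\psi|\le C\delta^{\min(\alpha,s)-1}$ *in* $\Omega$;

(b) $\|\delta^{1-s}\nabla u\|_{C^\beta(\overline\Omega)}\le C$, *and* $\delta^{1-s}\nabla u\cdot\nabla\delta=s\psi$ *on* $\partial\Omega$.

**(A)** *Let $s>1/2$, and let $\Omega$ be of class $C^{1,\gamma}$ with $\gamma>s$. Then (a) holds almost everywhere. If $\Omega$ is of class $C^{1,1}$, then (b) holds for $0<\beta<\min(\alpha,2s-1)$. If $\|\psi\|_{C^\alpha}\le C_0(\|g\|_\infty+\|u\|_\infty)$, then $C$ is $\|g\|_\infty+\|u\|_\infty$ times a constant depending on $C_0$, $N$, $\Omega$ and the exponents.*

**(B)** *Let $s\le1/2$, let $\Omega$ be of class $C^{1,1}$, and let $g=f(\cdot,u)$. Assume that on $\Omega\times[-\|u\|_\infty,\|u\|_\infty]$ the function $f$ is $\sigma$-Hölder in the first variable and Lipschitz in the second, both with constant $\Lambda$, where $\sigma\in(1-2s,1)$. Then (a) holds everywhere, and (b) holds for $0<\beta\le\min(\alpha,s,2s+\sigma-1)$.*

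Part (A) is Theorem 1.1 of [FJ], and part (B) is Corollary 1.4. Their Theorem 1.2 follows from (B): it has additional hypotheses, on an auxiliary function $U$, and weaker conclusions.

The proof in [FJ] is the only one I know. It applies interior Schauder estimates [RS2] to $u$ minus a multiple of a comparison function, and it has three stages.

1. For $s>1/2$ the comparison function is $\delta^s$. This requires the theorem that $L\delta^s$ is bounded [RS3, Proposition 2.6].
2. For $s\le1/2$ boundedness is not enough. The argument is repeated, with a bootstrap, for a function $U$ comparable to $\delta^s$ with $LU\in C^\sigma(\overline\Omega)$.
3. The existence of $U$ is taken from [AR], and further estimates convert the result from $U$ back to $\delta^s$.

### What is new

The main contribution is a proof that needs none of these external theorems, no auxiliary function and no bootstrap. It gives the following statement.

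**Theorem 1.** *Let $s,\alpha\in(0,1)$ and $\sigma\in[0,1)$, and suppose that $\tau:=2s+\sigma-1\in(0,1)$. Let $\Omega$ be of class $C^{1,\alpha}$ and let $u$ solve (1). Assume that $\|\psi\|_{C^\alpha(\overline\Omega)}\le K$ and*
$$|g(y)-g(z)|\le K\,d(y)^{\alpha-s-\sigma}|y-z|^\sigma\qquad\text{for } y\in\Omega,\ \ 0<|y-z|\le d(y)/2. \tag{2}$$
*Then $u\in C^1(\Omega)$, and the following hold with $C=C(N,s,\alpha,\sigma,\Omega)$.*

(i) $|\nabla\psi|\le CK\delta^{\alpha-1}$ *at every point of $\Omega$ where $\delta$ is differentiable.*

(ii) $\|\delta^{1-s}\nabla u\|_{C^{\min(\alpha,\tau)}(\overline\Omega)}\le CK$, *and* $\delta^{1-s}\nabla u=s\psi\nu$ *on* $\partial\Omega$.

In Section 4 we verify (2) in cases (A) and (B), which gives the Fall–Jarohs theorem in full. We also obtain four improvements:

- The value $\alpha=s$ is allowed.
- The endpoint $\beta=\min(\alpha,2s-1)$ is allowed in (A).
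- The Hölder estimate holds in $C^{1,\alpha}$ domains.
- For Hölder data, $|\nabla\psi|\le C\delta^{\alpha-1}$ holds for a range of $\alpha>s$, as asked in [FJ, Remark 1.5].

Like the theorems of [FJ], Theorem 1 takes $\psi\in C^\alpha$ as a hypothesis and concerns $(-\Delta)^s$. We do not treat the anisotropic operators mentioned in [FJ, Remark 1.3].

**Sources of the ideas.** Subtracting a boundary profile and working at scale $d(x)$ is the plan of [FJ]. Comparison with the half-space solution goes back to Ros-Oton and Serra. In [RS3, §2] they use an estimate like our Step 1 to bound $L\delta^s$, whereas we apply it directly to $u$. Lemma 3 is a variant of the smooth mean value formula in [S], constructed as in Calderón's reproducing formula. Absorbing a weighted seminorm, as in Lemma 4, is a standard device [GT, Chapter 6].

## 2. Two identities

The first identity is classical. We include the computation, whose substitution is also used in [IMS].

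**Lemma 2.** *If $\ell(z)=(z-p)\cdot e$ with $|e|=1$, then $L(\ell_+^s)=0$ in $\{\ell>0\}$.*

*Proof.* The function is smooth in $\{\ell>0\}$, so we may compute pointwise. After scaling and integrating out the tangential variables, we must show that
$$I=\mathrm{p.v.}\int_{\mathbb R}(1-t_+^s)\,|1-t|^{-1-2s}\,dt$$
vanishes. The range $t<0$ contributes $1/(2s)$. On $t>1$ substitute $t\mapsto1/t$. This moves the cutoff $\varepsilon$ of the principal value by $O(\varepsilon^2)$, which causes an error $O(\varepsilon^{2-2s})$. Hence
$$I=\frac1{2s}+\int_0^1\frac{(1-t^s)(1-t^{s-1})}{(1-t)^{1+2s}}\,dt=\frac1{2s}+\frac1{2s}\left[\frac{(1-t^s)^2}{(1-t)^{2s}}\right]_0^1=0.\qquad\square$$

For a function $F$ on $\mathbb R^N$ write $F_t=t^{-N}F(\cdot/t)$.

**Lemma 3 (mean value formula).** *There are radial functions $\varphi\in C_c^\infty(B_1)$ and $P\in C^\infty(\mathbb R^N)$, depending only on $N$ and $s$, with*
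$$|D^kP(w)|\le C_k(1+|w|)^{-N-2s-k}\qquad(k\ge0) \tag{3}$$
*and the following property. Let $v\in C(\mathbb R^N)$ grow at most like $|z|^s$, and let $Lv=g$ in an open set $O$, with $g$ bounded. Then*
$$v(y)=P_r*v(y)+\int_0^r t^{2s-1}\,\varphi_t*g(y)\,dt\qquad\text{whenever }\overline{B(y,r)}\subset O. \tag{4}$$

*Proof.* Take a nonzero radial $\varphi\in C_c^\infty(B_1)$ with $\hat\varphi\ge0$, for instance a radial bump convolved with itself. Normalize it so that $\int_0^\infty t^{2s-1}\hat\varphi(te)\,dt=1$ for $|e|=1$. The function $G^r=\int_0^rt^{2s-1}\varphi_t\,dt$ is integrable, radial and supported in $B_r$. Define $P$ by
$$\hat P(\xi)=\int_{|\xi|}^\infty t^{2s-1}\hat\varphi(te)\,dt .$$
Since $\hat P$ is bounded and decays rapidly, $P$ is smooth. Moreover $\hat P(r\xi)=1-|\xi|^{2s}\widehat{G^r}(\xi)$, that is,
$$\theta=P_r*\theta+L(G^r*\theta)\qquad\text{for all }\theta\in C_c^\infty(\mathbb R^N). \tag{5}$$
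Take $r=1$ and let $\theta$ tend to the Dirac mass at $0$. This gives $P(w)=c_{N,s}\int G^1(z)|w-z|^{-N-2s}dz$ for $|w|>1$, and (3) follows.

If $\theta$ is supported close enough to $y$, then $G^r*\theta\in C_c^\infty(O)$. Integrating (5) against $v$ gives $\int v\theta=\int(P_r*v+G^r*g)\,\theta$. The functions $v$, $P_r*v$ and $G^r*g$ are continuous near $y$, so (4) follows. $\square$

## 3. Proof of Theorem 1

By linearity we may assume $K=1$. For $z\in\mathbb R^N$, let $z^*$ denote a nearest point of $\partial\Omega$. Fix $x\in\Omega$ and put
$$p=x^*,\qquad r=d(x)/3,\qquad B=B(x,r),$$
$$\ell(z)=(z-p)\cdot\nu(p),\qquad v=u-\psi(p)\,\ell_+^s .$$
Since $x=p+3r\nu(p)$, the ball $B(x,3r)$ lies in $\Omega\cap\{\ell>0\}$. By Lemma 2, $Lv=g$ in this ball. For $y\in B$, the numbers $d(y)$, $\ell(y)$ and $|y-p|$ all lie in $[2r,4r]$.

**Step 1: the size of $v$.** Let $\rho=\delta$ in $\Omega$ and $\rho=-\operatorname{dist}(\cdot,\Omega)$ outside $\Omega$. Then $\rho$ is Lipschitz and $\delta=\rho_+$. We claim that
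$$|\nabla\rho(z)-\nu(p)|\le C|z-p|^\alpha,\qquad|\rho(z)-\ell(z)|\le C|z-p|^{1+\alpha}. \tag{6}$$
The first bound is asserted at each point of differentiability $z\notin\partial\Omega$, and the second for all $z$.

Near $\partial\Omega$ the function $\rho$ is the signed distance, so $\nabla\rho(z)=\nu(z^*)$. The first bound follows there because $\nu\in C^\alpha(\partial\Omega)$ and $|z^*-p|\le2|z-p|$. Away from $\partial\Omega$ it holds because $\nabla\rho$ is bounded. The second bound follows by integration, since $\rho(p)=\ell(p)=0$.

For real numbers $a$ and $b\ne0$ we have $|a_+^s-b_+^s|\le|a-b|\,|b|^{s-1}$. Indeed, by homogeneity it suffices to take $b=\pm1$, where this is clear. Now write
$$v=\big(u-\psi(p)\delta^s\big)+\psi(p)\big(\rho_+^s-\ell_+^s\big).$$
The first term is bounded by $C|z-p|^{s+\alpha}$, since $\psi\in C^\alpha$. Using (6) for the second term, and $|\ell(z)|\le|z-p|$, we get
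$$|v(z)|\le C|z-p|^{1+\alpha}|\ell(z)|^{s-1}\qquad\text{whenever }\ell(z)\ne0. \tag{7}$$

**Step 2: the gradient of $v$.** Formula (4) holds for all $y\in B$. We estimate the derivatives of order $k=1,2$ of its terms.

Substitute $z=p+rw$ in the convolution. By (3), (7) and $|y-p|\le4r$,
$$|D^k(P_r*v)(y)|\le Cr^{s+\alpha-k}\int_{\mathbb R^N}\frac{|w|^{1+\alpha}\,|w\cdot\nu(p)|^{s-1}}{(1+|w|)^{N+2s+k}}\,dw\le Cr^{s+\alpha-k}.$$
To see that the integral is finite, use polar coordinates. The angular part converges because $s>0$, and the radial part because $\alpha<s+k$.

Since $\int D^k\varphi_t=0$, we may replace $g$ by $g-g(y)$ in $(D^k\varphi_t)*g(y)$. So for $0<t<r$, (2) gives
$$t^{2s-1}|D^k(\varphi_t*g)(y)|\le Cr^{\alpha-s-\sigma}\,t^{2s-1+\sigma-k}=Cr^{s+\alpha-1-\tau}\,t^{\tau-k}.$$
For $k=1$ this is integrable in $t$, because $\tau>0$. We may therefore differentiate (4). Thus $v$ and $u$ belong to $C^1(B)$, and
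$$|\nabla v|\le Cr^{s+\alpha-1}\quad\text{in }B. \tag{8}$$
Let $y\in B$ and $h=|x-y|$. The bounds for $k=1$ and $k=2$, together with $0<\tau<1$, give
$$\begin{aligned}|\nabla v(x)-\nabla v(y)|&\le Cr^{s+\alpha-1}\Big(\frac hr+r^{-\tau}\int_0^r t^{\tau-1}\min\Big(1,\frac ht\Big)dt\Big)\\&\le Cr^{s+\alpha-1}(h/r)^\tau.\end{aligned} \tag{9}$$

**Step 3: conclusion.** Put $V=\delta^{1-s}\nabla u$ and $\beta=\min(\alpha,\tau)$. In $B$ we have
$$V=\delta^{1-s}\nabla v+s\psi(p)\,(\delta/\ell)^{1-s}\,\nu(p).$$
There $\delta$ and $\ell$ are comparable to $r$. So $\delta^{1-s}$ is at most $Cr^{1-s}$ and has Lipschitz constant at most $Cr^{-s}$. By (6), the function $\delta/\ell-1=(\rho-\ell)/\ell$ is bounded by $Cr^\alpha$ and has Lipschitz constant at most $Cr^{\alpha-1}$. The same is then true of $(\delta/\ell)^{1-s}-1$. With (8) and (9) we obtain
$$|V(x)-s\psi(x^*)\nu(x^*)|\le Cd(x)^\alpha \tag{10}$$
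and
$$|V(x)-V(y)|\le Cr^\alpha(h/r)^\tau\le Ch^\beta\qquad\text{for }y\in B,\ h=|x-y|.$$

Suppose instead that $y\in\Omega\setminus B$, and again put $h=|x-y|$. Then $d(x)\le3h$, $d(y)\le4h$ and $|x^*-y^*|\le8h$. Since $x$ was arbitrary, (10) holds at $y$ as well. As $\psi\nu\in C^\alpha(\partial\Omega)$, we get $|V(x)-V(y)|\le Ch^\alpha\le Ch^\beta$.

Thus $V$ extends to $\overline\Omega$ with $[V]_{C^\beta}\le C$. By (10), $|V|\le C$ in $\Omega$ and $V=s\psi\nu$ on $\partial\Omega$. This proves (ii).

Finally, if $\delta$ is differentiable at $x$, then
$$\delta(x)\nabla\psi(x)=V(x)-s\psi(x)\nabla\delta(x).$$
By (10), (6) and $\psi\in C^\alpha$, both $V(x)$ and $s\psi(x)\nabla\delta(x)$ are within $Cd(x)^\alpha$ of $s\psi(p)\nu(p)$. This proves (i). $\square$

## 4. The Fall–Jarohs theorem

### Part (A)

Apply Theorem 1 with $\sigma=0$, so that $\tau=2s-1$, and with $\alpha'=\min(\alpha,s)$ in place of $\alpha$. The domain is of class $C^{1,\alpha'}$. Since $\alpha'\le s$ and $d$ is bounded, the hypotheses hold with
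$$K=C(\|\psi\|_{C^\alpha}+\|g\|_\infty)\le C(1+C_0)(\|g\|_\infty+\|u\|_\infty).$$
The function $\delta$ is differentiable almost everywhere, so (i) gives (a).

In (ii) the exponent is $\min(\alpha,s,2s-1)=\min(\alpha,2s-1)$. In a $C^{1,1}$ domain $\nabla\delta=\nu$ on $\partial\Omega$, so (b) follows, including the endpoint. $\square$

### Part (B)

Here $g=f(\cdot,u)$ satisfies
$$|g(y)-g(z)|\le\Lambda\big(|y-z|^\sigma+|u(y)-u(z)|\big)\qquad(y,z\in\Omega). \tag{11}$$
One more application of the mean value formula turns this into (2).

**Lemma 4.** *Let $s,\sigma\in(0,1)$ and $\kappa=(\sigma-s)_+$. Suppose that (1) and (11) hold and that $\psi$ is bounded. Then*
$$|g(y)-g(z)|\le Cd(y)^{-\kappa}|y-z|^\sigma\qquad(y,z\in\Omega),$$
*where $C$ depends only on $N,s,\sigma,\Omega,\Lambda$ and an upper bound for $\|\psi\|_\infty$.*

*Proof.* Fix a vector $h$ with $0<|h|\le\operatorname{diam}\Omega$, and put
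$$S=\sup_{x\in\Omega}d(x)^\kappa|u(x+h)-u(x)|.$$
This is finite because $u$ is bounded. By (11) it suffices to show that $S\le C|h|^\sigma$. We use that $|u|\le Cd^s$ in $\mathbb R^N$, that $d$ is bounded, and that $\kappa+s\ge\sigma$.

If $d(x)\le2|h|$, then $d(x)^\kappa|u(x+h)-u(x)|\le C|h|^{\kappa+s}\le C|h|^\sigma$.

If $d(x)>2|h|$, put $r=\varepsilon d(x)$ with $0<\varepsilon<1/2$. The constants below do not depend on $\varepsilon$. Formula (4) holds for $u$ at both $x$ and $x+h$, and we bound its two terms as follows.

- For $y$ on the segment $[x,x+h]$ we have $|u(y-rw)|\le Cd(x)^s(1+|w|)^s$. By (3), $|\nabla(P_r*u)(y)|\le Cd(x)^s/r$.
- On $B(x,r)$ we have $d\ge d(x)/2$. By (11), $|g(\cdot+h)-g|\le C(|h|^\sigma+d(x)^{-\kappa}S)$ there.

Subtracting the two instances of (4) therefore gives
$$d(x)^\kappa|u(x+h)-u(x)|\le C\varepsilon^{-1}|h|\,d(x)^{\kappa+s-1}+C\varepsilon^{2s}(|h|^\sigma+S).$$
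Here $|h|\,d(x)^{\kappa+s-1}\le C|h|\,d(x)^{\sigma-1}\le C|h|^\sigma$.

The two cases together give $S\le C\varepsilon^{-1}|h|^\sigma+C\varepsilon^{2s}S$. Choose $\varepsilon$ with $C\varepsilon^{2s}\le1/2$ and absorb the last term. $\square$

In case (B) we have $\tau=2s+\sigma-1\in(0,1)$. Put
$$\alpha'=\min(\alpha,\,2s,\,s+\sigma)\ \ge\ \min(\alpha,s).$$
Then $\alpha'-s-\sigma\le-\kappa$, so Lemma 4 gives (2) with $\alpha'$ in place of $\alpha$. Since $\delta\in C^{1,1}(\overline\Omega)$, Theorem 1 yields
$$|\nabla\psi|\le C\delta^{\alpha'-1}\ \text{ everywhere in }\Omega,\qquad\|\delta^{1-s}\nabla u\|_{C^{\min(\alpha',\tau)}(\overline\Omega)}\le C,$$
and $\delta^{1-s}\nabla u\cdot\nabla\delta=s\psi$ on $\partial\Omega$. These statements contain (a) and (b).

The constant depends only on $N,s,\alpha,\sigma,\Omega,\Lambda$ and an upper bound for $\|\psi\|_{C^\alpha}$. In [FJ] it is assumed that $\|\psi\|_{C^\alpha}\le C\sup_\Omega|f(\cdot,u)|$, so the constant has the dependence stated there. This proves (B), and with it Theorem 1.2 of [FJ]. $\square$

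**Remark (exponents above $s$).** Suppose that $\psi\in C^\alpha(\overline\Omega)$ with $s<\alpha<1$. In case (B), we have just shown that $|\nabla\psi|\le C\delta^{\alpha-1}$ whenever $\alpha\le s+\min(s,\sigma)$. For $s>1/2$, in a $C^{1,1}$ domain, the same bound holds if $g\in C^\sigma(\overline\Omega)$ with $0<\sigma<2-2s$ and $\alpha\le s+\sigma$, because (2) is then immediate. So the question in [FJ, Remark 1.5] has a positive answer for Hölder data.
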